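\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\def\bbR{\mathbb{R}}\def\bbC{\mathbb{C}}\def\bbZ{\mathbb{Z}}\def\bbD{\mathbb{D}}
\def\bbE{\mathbb{E}}\def\bbP{\mathbb{P}}\def\mcZ{\mathcal{Z}}
\def\fkf{\mathfrak{f}}\def\fkg{\mathfrak{g}}\def\fkc{\mathfrak{c}}
\def\ddc{\mathrm{dd}^{\mathrm{c}}}
\DeclareMathOperator{\sh}{sh}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\title{On the Number of Real Zeros\\of Random Arithmetic Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\fkf_1,\ldots,\fkf_n$ be polynomials in $n$ variables, each computed from monomials of arbitrary degree by its own arithmetic circuit of size $s$ and formal degree $d$. If the constants of the circuits receive independent relative errors of size $\sigma$, we prove that the expected number of isolated common zeros in the positive orthant is at most $(2ns)^{O(n\log 2d)}\log^{2n}(1/\sigma)$. The same bound, without the last factor, holds for centered Gaussian constants of any variance, and its exponent has the right order. For circuits of bounded depth the bound is the $n$th power of a polynomial. In particular, the bound predicted by Koiran's real $\tau$-conjecture holds in expectation for every sum of products of sparse polynomials after an exponentially small perturbation.
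\end{abstract}

\noindent\textbf{Mathematics Subject Classification (MSC) 2020}\\
14P05, 60D05, 68Q17

\section{Introduction}

Fewnomial theory rests on the principle that a short description forces few real zeros. The usual measure of length is the number of monomials. Yet many polynomials with short descriptions have a huge number of monomials. If $g_1,\ldots,g_r$ have $t$ terms each, then
\begin{equation}\label{eq:sps}
f=\sum_{i=1}^k b_i\prod_{j=1}^r g_j^{e_{ij}}
\end{equation}
can have exponentially many terms, and so can a determinant with monomial entries. The natural measure for such polynomials is the size of an arithmetic circuit. How many real zeros does a small circuit have?

For the number of monomials, Khovanski\u{\i}~\cite{Kh} proved the principle with a bound that is exponential in the square of this number; see~\cite{BS} for an improvement. Kushnirenko's question, as stated in~\cite{ETT}, asks whether $n$ equations with $t_1,\ldots,t_n$ terms have at most $\mathrm{poly}(t_1,\ldots,t_n)^n$ regular positive zeros. Koiran~\cite{Ko} proposed a counterpart for circuits, and showed that it implies lower bounds for the permanent:
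\begin{quote}
\emph{Real $\tau$-Conjecture}: A nonzero univariate polynomial that is a sum of $k$ products of $r$ polynomials with $t$ terms has at most $\mathrm{poly}(k,r,t)$ real zeros.
\end{quote}
A counterexample has recently been given in the preprint~\cite{Dis}. It is then natural to ask how exceptional the counterexamples are, and what happens for circuits of larger depth.

The probabilistic results closest to ours are the following. B\"urgisser, Erg\"ur and Tonelli-Cueto~\cite{BET} and B\"urgisser~\cite{Bu} bounded the expected number of positive zeros of Gaussian fewnomial systems under restrictions on the variances. Erg\"ur, Telek and Tonelli-Cueto~\cite{ETT} removed the restrictions and obtained $4^{-n}\prod_kt_k(t_k-1)$. These results need independent coefficients and grow with the number of terms, so they do not apply to~\eqref{eq:sps}. Briquel and B\"urgisser~\cite{BB} proved the real $\tau$-conjecture on average: in one variable, the expected number of zeros is polynomial when all the sparse factors are independent and have, for example, standard Gaussian coefficients.

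In this paper we treat all circuits, in any number of variables, under arbitrarily small perturbations of arbitrary constants.

A \emph{circuit} is a finite directed acyclic graph with one output. Its inputs are labelled by monomials $X^a$ with $a\in\bbR^n$. Every other gate is either a product of two gates or a sum of any number of gates, and each wire entering a sum carries a real \emph{weight} that multiplies the summand. A gate may be used many times. The \emph{size} is the number of gates and wires. The \emph{formal degree} is $1$ at an input, adds up at a product, and is the maximum at a sum; it ignores the degrees of the input monomials. The \emph{sum-depth} is the largest number of sums on a directed path.

For $\kappa\geq1$, we say that a real random variable $\xi$ is \emph{$\kappa$-spread} if it has a density $\rho$ with
\[
\|\rho\|_\infty\,\bbE|\xi|\leq\kappa .
\]
This condition is invariant under scaling. Centered Gaussians of any positive variance are $1$-spread. For $b\neq0$ and $0<\sigma\leq1/2$, the uniform variable on $b\cdot[1-\sigma,1+\sigma]$ is $1/(2\sigma)$-spread.

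We write $\mcZ_{\mathrm{iso}}(f,\bbR^n_+)$ for the set of positive zeros $e^x$ of $f=(f_1,\ldots,f_n)$ such that $x$ is isolated among the zeros of $z\mapsto f(e^z)$ in $\bbC^n$. It contains the set $\mcZ_r(f,\bbR^n_+)$ of positive zeros with invertible Jacobian. Throughout, $C$ denotes an absolute constant that may change from line to line.

\begin{theo}\label{theo:circuits}
Let $\fkf_1,\ldots,\fkf_n$ be computed by $n$ disjoint circuits of size at most $s$, formal degree at most $d$ and sum-depth at most $\Delta$, where $\Delta\geq1$. Assume that the weights are independent and $\kappa$-spread. Then
\begin{equation}\label{eq:circuits}
\bbE\,\#\mcZ_{\mathrm{iso}}(\fkf,\bbR^n_+)\leq\Big((2ns)^{Ch}\,d^2\log^2(2\kappa)\Big)^n,
\qquad h:=\min\{\Delta,\log_2(2d)\}.
\end{equation}
\end{theo}

\begin{remark}
The bound depends neither on the exponents of the input monomials nor on the magnitudes of the weights. It is a bound in expectation, and we do not settle Kushnirenko's question in the worst case. The proof also needs different equations to have independent weights.
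\end{remark}

\subsection{Sums of Products under Small Perturbations}

The polynomial~\eqref{eq:sps} has sum-depth two. Theorem~\ref{theo:circuits} therefore gives a smoothed version, in the sense of Spielman and Teng~\cite{ST}, of the real $\tau$-conjecture.

\begin{cor}\label{cor:tau}
Let $f\in\bbR[X]$ be as in~\eqref{eq:sps}, with $b_i\neq0$, with nonzero $g_j$ having at most $t$ terms, and with integers $0\leq e_{ij}\leq d$, where $d\geq1$. Let $0<\sigma\leq1/2$. Obtain $\fkf$ by multiplying the $b_i$ and the coefficients of the $g_j$ by independent uniform variables in $[1-\sigma,1+\sigma]$. Then the expected number of distinct real zeros of $\fkf$ is at most
\[
(2krtd)^C\log^2(1/\sigma).
\]
\end{cor}

The bound is still polynomial when $\sigma=2^{-\mathrm{poly}(k,r,t,d)}$. So the superpolynomial number of zeros of a counterexample is destroyed, with high probability, by exponentially small errors. Unlike in~\cite{BB}, the same random factor may be raised to a power and may occur in several products.

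Continuous weights can also be replaced by integers with polynomially many bits.

\begin{cor}\label{cor:integer}
Take circuits as in Theorem~\ref{theo:circuits}, with independent weights uniform in $\{-H,\ldots,H\}$, where $\log H\geq Cn^2s^2$. Then $\bbE\,\#\mcZ_r(\fkf,\bbR^n_+)\leq\big((2ns)^{Ch}d^2\big)^n$.
\end{cor}

\subsection{Shadows of Newton Polytopes and Lower Bounds}

Let $P$ be a nonzero polynomial in $m$ variables with support $J$. Let $\sh(P)$ be the largest number of linear pieces of a function
\[
\bbR\ni x\mapsto\max_{\mu\in J}\mu^T(w+xa),\qquad w,a\in\bbR^m .
\]
Up to a factor two, this is the largest number of vertices of a planar projection of the Newton polytope of $P$, the \emph{shadow complexity} of Hrube\v{s} and Yehudayoff~\cite{HY}. The next result shows that it determines the largest expected number of zeros up to a polynomial factor. It applies, for instance, to the determinant and the permanent.

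\begin{theo}\label{theo:shadow}
Let $P\neq0$ be multilinear in $m$ variables, with coefficients in $\{0,1,-1\}$. Let $E(P)$ be the supremum of the expected number of positive zeros of $P(\xi_1X^{a_1},\ldots,\xi_mX^{a_m})$, over all $a\in\bbR^m$ and all independent centered Gaussians $\xi_j$ of positive variance. Then
\[
\frac{\sh(P)-1}{2}\leq E(P)\leq Cm^3\log(2m)\,\sh(P).
\]
\end{theo}

When $n$ and $d$ are polynomial in $s$, Theorem~\ref{theo:circuits} gives $s^{O(n\log s)}$ for Gaussian weights. This is optimal up to the constant in the exponent.

\begin{cor}\label{cor:lower}
There is $c>0$ such that, for all large $s$ and all $n$, some system of $n$ disjoint circuits of size and formal degree at most $s$, with independent centered Gaussian weights, satisfies $\bbE\,\#\mcZ_{\mathrm{iso}}(\fkf,\bbR^n_+)\geq s^{cn\log s}$.
\end{cor}

\subsection{Main Result in Full Technical Detail}

All our upper bounds come from one theorem on random polynomials with dependent coefficients. It involves three quantities.

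The first one measures cancellation. Let $J$ be a finite set and $\Lambda\geq1$. A random vector $\fkc\in\bbR^J\setminus\{0\}$ is \emph{$\Lambda$-tame} if
\begin{equation}\label{eq:tame}
\bbE\left(\frac{\|\fkc\|_1\|u\|_\infty}{|\fkc^Tu|}\right)^{1/\Lambda}\leq2
\qquad\text{for all }u\in\bbC^J\setminus\{0\}.
\end{equation}
By Jensen's inequality, $\Lambda$ can always be increased.

The second one counts orders of magnitude. The \emph{number of scales} of a family $(\alpha_j)_{j\in J}$ in $\bbR^n$ is the maximum, over $j_0\in J$ and $w\in\bbR^n$, of the number of intervals $[2^p,2^{p+1})$, $p\in\bbZ$, that contain one of the numbers $|(\alpha_j-\alpha_{j_0})^Tw|$.

The third one is polyhedral. A \emph{generalized simplex} is a set
\begin{equation}\label{eq:simplex}
\Big\{v+\sum_{i=1}^n\lambda_iw_i\ \Big|\ \lambda_1,\ldots,\lambda_n\geq0,\ \sum_{i\in I}\lambda_i\leq1\Big\},
\end{equation}
where $w_1,\ldots,w_n$ is a basis of $\bbR^n$ and $I\subseteq\{1,\ldots,n\}$. For convex piecewise affine functions $T_1,\ldots,T_n$, let $\Theta(T_1,\ldots,T_n)$ be the least size of a cover of $\bbR^n$ by generalized simplices on each of which all the $T_k$ are affine.

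\begin{theo}\label{theo:main}
For $k=1,\ldots,n$, let $J_k$ be a finite set, let $\alpha_{k,j}\in\bbR^n$ and $\omega_{k,j}\in\bbR$ for $j\in J_k$, and put
\[
\fkf_k=\sum_{j\in J_k}\fkc_{k,j}\,e^{\omega_{k,j}}X^{\alpha_{k,j}},
\qquad
T_k(x)=\max_{j\in J_k}\big(\omega_{k,j}+\alpha_{k,j}^Tx\big).
\]
Assume that the vectors $\fkc_1,\ldots,\fkc_n$ are independent and $\Lambda$-tame, and that each family $(\alpha_{k,j})_{j\in J_k}$ has at most $\nu$ scales. Then
\begin{equation}\label{eq:main}
\bbE\,\#\mcZ_{\mathrm{iso}}(\fkf,\bbR^n_+)\leq\big(Cn^7\Lambda^2\nu\big)^n\,\Theta(T_1,\ldots,T_n).
\end{equation}
\end{theo}

The common domains of linearity of the $T_k$ are dual to the vertices of the regular mixed subdivision induced by the $\omega_{k,j}$. The main theorem of~\cite{ETT} multiplies the number of these vertices by $4^{-n}\prod_k(\#J_k-1)$. In~\eqref{eq:main} the number of terms does not appear. This is what makes circuits accessible: they have exponentially many terms, but $\Lambda$ and $\nu$ stay polynomial.

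\subsection{Overview and Outline of the Proof}

Following~\cite{Bu,ETT}, we work separately on each region where one term of each equation dominates. There, instead of a Rice formula, we count \emph{complex} zeros in polydiscs. Writing expected zero currents through the averages $\bbE\log|\fkf_k|$ is standard in random complex geometry; see Shiffman and Zelditch~\cite{SZ}. Tameness makes these averages bounded, and the inequality of Chern, Levine and Nirenberg~\cite{CLN} then bounds the expected number of zeros in one polydisc. Only logarithms are averaged, which explains the mild dependence on $\kappa$.

Infinitely many polydiscs are needed to cover a region. The key point is that the averages are H\"older continuous functions of the values of the monomials. So a polydisc contributes little as soon as the monomials are almost constant along one of its axes. Along each axis they move appreciably at only a few scales, and the sum over all polydiscs is bounded by a product of geometric series.

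\subsection*{Organization}
Section~\ref{sec:polydisc} contains the estimate for one polydisc, and Section~\ref{sec:main} derives Theorem~\ref{theo:main} from it. Section~\ref{sec:circuits} treats circuits. Theorem~\ref{theo:shadow} and Corollary~\ref{cor:lower} are proved in Section~\ref{sec:lower}.

\section{A Bound for the Expected Number of Zeros in a Polydisc}\label{sec:polydisc}

Let $\bbD^n\subset\bbC^n$ be the open unit polydisc. For $z\in\bbD^n$, let $z^{(i)}$ be the point obtained by replacing $z_i$ with $0$. We write $\ddc=\frac{\sqrt{-1}}{\pi}\partial\bar\partial$.

\begin{prop}\label{prop:polydisc}
Let $\fkc_k\in\bbR^{J_k}$, $k=1,\ldots,n$, be independent and $\Lambda$-tame. Let $u_k:\bbD^n\to\bbC^{J_k}$ be holomorphic with $1\leq\|u_k(z)\|_\infty\leq2$ for all $z$. Assume that, for some index $i$ and some $\eta\geq0$,
\[
\|u_k(z)-u_k(z^{(i)})\|_\infty\leq\eta\qquad\text{for all $k$ and all }z\in\bbD^n .
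\]
Then the expected number of isolated common zeros of the functions $\fkg_k=\fkc_k^Tu_k$ in $\frac12\bbD^n$ is at most $(Cn^4\Lambda)^n\,\eta^{1/\Lambda}$.
\end{prop}

\begin{lem}\label{lem:potential}
Let $\fkc$ be $\Lambda$-tame with $\|\fkc\|_1=1$, let $0<\varepsilon\leq1$, and put $U(u)=\frac12\bbE\log(|\fkc^Tu|^2+\varepsilon^2)$. If $\|u\|_\infty$ and $\|u'\|_\infty$ lie in $[1,2]$, then
\[
|U(u)|\leq\Lambda\qquad\text{and}\qquad|U(u)-U(u')|\leq2\Lambda\,\|u-u'\|_\infty^{1/\Lambda}.
\]
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:polydisc}]
Dividing $\fkc_k$ by its norm changes neither the zeros nor~\eqref{eq:tame}, so assume $\|\fkc_k\|_1=1$. Let $\beta=\ddc\|z\|_2^2$, for which $\int_{\bbD^n}\beta^n=2^nn!$. Choose smooth $\chi_0,\ldots,\chi_{n-1}:\bbD^n\to[0,1]$ with compact support, and set $\chi_n=1$, so that
\begin{itemize}
\item $\chi_0=1$ on $\frac12\bbD^n$, and $\chi_{p+1}=1$ on the support of $\chi_p$;
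\item $-K\beta\leq\ddc\chi_p\leq K\beta$, with $K=Cn^3$.
\end{itemize}
Products of $n$ radial cutoffs with transition width $1/(2n+2)$ will do, as their second derivatives are $O(n^2)$.

Let $N$ be the number of isolated zeros of $\fkg=(\fkg_1,\ldots,\fkg_n)$ in $\frac12\bbD^n$. The form
\[
\Omega_\varepsilon=\bigwedge_{k=1}^n\ddc\,\tfrac12\log(|\fkg_k|^2+\varepsilon^2)
\]
is the pullback by $\fkg$ of the probability measure on $\bbC^n$ with density $\prod_k\varepsilon^2\pi^{-1}(|w_k|^2+\varepsilon^2)^{-2}$. This measure concentrates at the origin as $\varepsilon\to0$. A holomorphic map between spaces of the same dimension sends every neighborhood of an isolated zero onto a neighborhood of the origin. So the area formula, applied to disjoint balls around any finite set of isolated zeros, gives $N\leq\liminf_{\varepsilon\to0}\int\chi_0\Omega_\varepsilon$.

Put $v_k=\frac12\bbE\log(|\fkg_k|^2+\varepsilon^2)$. For fixed $\varepsilon$, each derivative of the function under the expectation is bounded on compact sets, uniformly in $\fkc_k$. Hence $v_k$ is smooth and plurisubharmonic, and $\bbE$ commutes with $\ddc$. By independence and Fatou's lemma,
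\begin{equation}\label{eq:fatou}
\bbE N\leq\liminf_{\varepsilon\to0}\int\chi_0\,\ddc v_1\wedge\cdots\wedge\ddc v_n .
\end{equation}

Let $v_k'(z)=v_k(z^{(i)})$. These functions are plurisubharmonic and do not depend on $z_i$, so $\ddc v_1'\wedge\cdots\wedge\ddc v_n'=0$. Therefore
\begin{equation}\label{eq:telescope}
\bigwedge_{k=1}^n\ddc v_k=\sum_{k=1}^n\ddc(v_k-v_k')\wedge\bigwedge_{l<k}\ddc v_l'\wedge\bigwedge_{l>k}\ddc v_l .
\end{equation}
By Lemma~\ref{lem:potential}, we have $|v_k|,|v_k'|\leq\Lambda$ and $|v_k-v_k'|\leq2\Lambda\eta^{1/\Lambda}$.

We now run the argument of~\cite{CLN}. If $v$ is smooth and real, $S$ is a product of $n-1$ smooth closed semipositive $(1,1)$-forms, and $0\leq p<n$, then integration by parts gives
\begin{equation}\label{eq:cln}
\Big|\int\chi_p\,\ddc v\wedge S\Big|=\Big|\int v\,\ddc\chi_p\wedge S\Big|\leq K\sup|v|\int\chi_{p+1}\,\beta\wedge S .
\end{equation}
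For the $k$th summand of~\eqref{eq:telescope}, apply~\eqref{eq:cln} with $p=0$ and $v=v_k-v_k'$, and then with $p=1,\ldots,n-1$ to the remaining functions $v_l'$ and $v_l$. The integral in~\eqref{eq:fatou} is thus at most
\[
n\cdot2\Lambda\eta^{1/\Lambda}K\cdot(\Lambda K)^{n-1}\cdot2^nn!\leq(Cn^4\Lambda)^n\eta^{1/\Lambda}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:potential}]
Clearly $U(u)\leq\frac12\log5\leq\Lambda$. By~\eqref{eq:tame}, $\bbE|\fkc^Tu|^{-1/\Lambda}\leq2$, so Jensen's inequality gives $U(u)\geq-\Lambda\log2$. Let $\eta=\|u-u'\|_\infty$. We have
\[
\sqrt{|\fkc^Tu'|^2+\varepsilon^2}\leq\sqrt{|\fkc^Tu|^2+\varepsilon^2}+\eta,
\]
and $\log(1+y)\leq\Lambda\log(1+y^{1/\Lambda})\leq\Lambda y^{1/\Lambda}$ for $y\geq0$. Hence
\[
U(u')-U(u)\leq\bbE\log\Big(1+\frac{\eta}{|\fkc^Tu|}\Big)\leq2\Lambda\eta^{1/\Lambda}.
\]
Exchanging $u$ and $u'$ finishes the proof.
\end{proof}

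\section{Proof of the Main Theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
We use the coordinates $x=\log X$. Fix a cover by $\Theta=\Theta(T_1,\ldots,T_n)$ generalized simplices on which the $T_k$ are affine.

\emph{Step 1: boundaries.} Let $B\subset\bbR^n$ be a ball around the origin so small that
\[
\exp\big((\alpha_{k,j}-\alpha_{k,j'})^T\tau\big)\leq2\qquad\text{for all $\tau\in B$ and all }k,j,j'.
\]
Each realization of $\fkf$ has at most countably many isolated zeros. So, for almost every $\tau\in B$, none of them lies on the boundary of a translated simplex $\tau+S$ of the cover. Averaging over $\tau$, it suffices to show that, for every $\tau\in B$ and every $S$ in the cover, the expected number of isolated zeros in the interior of $\tau+S$ is at most $(Cn^7\Lambda^2\nu)^n$.

Write $S$ as in~\eqref{eq:simplex}, and put $\lambda_0=1-\sum_{i\in I}\lambda_i$. At every point of $S$, one of the numbers $\lambda_i$ with $i\in I\cup\{0\}$ is at least $1/(n+1)$, and we may take the corresponding vertex of $S$ as the base point $v$. At the cost of a factor $n+1$, we therefore only count the zeros $\tau+v+\sum_{i\geq1}\lambda_iw_i$ with
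\begin{equation}\label{eq:chart}
\lambda_1,\ldots,\lambda_n>0,\qquad\lambda_0\geq\frac1{n+1}.
\end{equation}

\emph{Step 2: the dominant terms.} On $S$, the function $T_k$ agrees with one of its affine forms, say that of index $j_k$. The affine functions
\[
\ell_{k,j}(x)=\omega_{k,j_k}-\omega_{k,j}+(\alpha_{k,j_k}-\alpha_{k,j})^Tx
\]
are nonnegative on $S$. Regard them as functions of $\lambda=(\lambda_1,\ldots,\lambda_n)$. After division by an exponential, the $k$th equation reads $\fkc_k^Tu_k(\lambda)=0$, where
\[
u_{k,j}(\lambda)=\exp\big((\alpha_{k,j}-\alpha_{k,j_k})^T\tau\big)\,e^{-\ell_{k,j}(\lambda)},\qquad u_{k,j_k}=1 .
\]

\emph{Step 3: the polydiscs.} Let $\theta=1/(2n+2)$ and $G=\{(1+\theta/4)^p\mid p\in\bbZ\}$. Call $y\in G^n$ \emph{admissible} if $y_0:=1-\sum_{i\in I}y_i\geq1/(n+1)$. To such a $y$ we attach the polydisc
\[
\lambda_i=y_i(1+\theta z_i),\qquad z\in\bbD^n .
\]
Rounding down the coordinates of a point satisfying~\eqref{eq:chart} gives an admissible $y$ for which that point has $z\in\frac12\bbD^n$.

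Let $\ell$ be one of the $\ell_{k,j}$. Being nonnegative on $S$, it has the form $\ell=\sum_{i=0}^nq_i\lambda_i$ with all $q_i\geq0$. On the polydisc, $|\lambda_i-y_i|\leq y_i/2$ for $i\geq1$, and $|\lambda_0-y_0|\leq\theta\leq y_0/2$. Therefore
\begin{equation}\label{eq:realpart}
\operatorname{Re}\ell\geq\ell(y)/2\geq0,
\end{equation}
and so $1\leq\|u_k\|_\infty\leq2$ there.

For $i\geq1$, the slope $\partial_i\ell$ along $w_i$ is $q_i-q_0$ if $i\in I$, and $q_i$ otherwise. Since $y_i\leq1\leq(n+1)y_0$ for $i\in I$, in both cases $y_i|\partial_i\ell|\leq(n+1)\ell(y)$, that is, $\theta y_i|\partial_i\ell|\leq\ell(y)/2$. Integrating along the segment from $z^{(i)}$ to $z$ and using~\eqref{eq:realpart}, we see that the values of $e^{-\ell}$ at these two points differ by at most
\[
\theta y_i|\partial_i\ell|\,e^{-\ell(y)/2}\leq\varphi(\theta y_i|\partial_i\ell|),\qquad\varphi(r):=re^{-r}.
\]
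Thus Proposition~\ref{prop:polydisc} applies for \emph{every} $i$, with
\[
\eta=\eta_i(y_i):=2\max_{k,j}\varphi\big(\theta y_i|\partial_i\ell_{k,j}|\big).
\]
Put $\gamma=1/(n\Lambda)$. Taking the geometric mean of these $n$ bounds and summing over $y$, the expected number of isolated zeros satisfying~\eqref{eq:chart} is at most
\begin{equation}\label{eq:product}
(Cn^4\Lambda)^n\sum_{y\in G^n}\prod_{i=1}^n\eta_i(y_i)^\gamma=(Cn^4\Lambda)^n\prod_{i=1}^n\sum_{y_i\in G}\eta_i(y_i)^\gamma .
\end{equation}

\emph{Step 4: the sum over scales.} Fix $i$. We have $\partial_i\ell_{k,j}=(\alpha_{k,j_k}-\alpha_{k,j})^Tw_i$, so the nonzero numbers $|\partial_i\ell_{k,j}|$ lie in at most $n\nu$ intervals $[2^p,2^{p+1})$. For a slope in such an interval, and with $r=\theta y_i2^p$,
\[
2\varphi\big(\theta y_i|\partial_i\ell_{k,j}|\big)\leq4re^{-r}\leq4\min\{r,1/r\}.
\]
As $y_i$ runs through $G$, the number $r$ runs through a geometric progression of ratio $1+\theta/4$. Hence
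\[
\sum_{y_i\in G}\eta_i(y_i)^\gamma\leq\frac{8n\nu}{1-(1+\theta/4)^{-\gamma}}\leq\frac{Cn\nu}{\theta\gamma}\leq Cn^3\Lambda\nu .
\]
Substituting in~\eqref{eq:product} gives $(Cn^7\Lambda^2\nu)^n$, as required.
\end{proof}

\section{Zeros of Random Circuits}\label{sec:circuits}

The next three propositions bound $\Lambda$, $\nu$ and $\Theta$. The first is an elementary small ball estimate in the spirit of~\cite{CW}. The second is a form of a lemma of Goemans; see~\cite{Ra}. The third adapts the depth reduction of Valiant, Skyum, Berkowitz and Rackoff~\cite{VSBR}, in the spirit of Gusfield's bound for parametric shortest paths~\cite{Gu}. We prove all three.

\begin{prop}\label{prop:tame}
Let $\zeta_1,\ldots,\zeta_m$ be independent and $\kappa$-spread with $\bbE|\zeta_j|=1$. Let $J\subseteq\{0,\ldots,d\}^m$ be nonempty, and let $p_\mu$, $\mu\in J$, be real numbers with $1\leq|p_\mu|\leq B$. Then $(p_\mu\zeta^\mu)_{\mu\in J}$ is $\Lambda$-tame for $\Lambda=4dm\log_2(8\kappa)+\log_2B$.
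\end{prop}

\begin{prop}\label{prop:scales}
If $J\subseteq\{0,\ldots,d\}^m$ and $\alpha:\bbR^m\to\bbR^n$ is affine, then $(\alpha(\mu))_{\mu\in J}$ has at most $Cm\log(2md)$ scales.
\end{prop}

Given a circuit and a real number $\omega_e$ for each wire $e$ entering a sum, define the \emph{tropical value} $T_g:\bbR^n\to\bbR$ of each gate $g$ as follows. At an input $X^a$ it is $a^Tx$. At the product of $g'$ and $g''$ it is $T_{g'}+T_{g''}$. At a sum it is the maximum of $\omega_e+T_{g'}$ over the wires $e:g'\to g$.

\begin{prop}\label{prop:cells}
Let $T_1,\ldots,T_n$ be the tropical values of the outputs of $n$ circuits as in Theorem~\ref{theo:circuits}. Then $\Theta(T_1,\ldots,T_n)\leq(2ns)^{Cnh}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{theo:circuits}]
We may assume $d\leq2^s$. Consider one of the circuits, and write its weights as $\xi_e=e^{\omega_e}\zeta_e$ with $\bbE|\zeta_e|=1$. Adding unused weights, suppose that there are exactly $s$ of them.

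Expanding the circuit writes its output as a sum over \emph{parse trees}. Such a tree is grown from the output by choosing one incoming wire at each copy of a sum and both incoming wires at each copy of a product. It has at most $d$ leaves. A gate occurs at most once on each branch, and therefore at most $d$ times in the tree. Consequently, the vector $\mu$ that counts the occurrences of the weights lies in $\{0,\ldots,d\}^s$. Also, a tree is determined by a list of at most $d$ choices at each sum, made in depth-first order, so there are at most $2^{sd}$ trees.

The output occurs once. The number of occurrences of any other gate is a sum over its outgoing wires: a wire $e$ into a sum contributes $\mu_e$, and a wire into a product contributes the number of occurrences of that product. By induction, all these numbers are affine functions of $\mu$. Hence the output is
\[
\sum_{\mu\in J}p_\mu\zeta^\mu\,e^{\mu^T\omega}X^{\alpha(\mu)},
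\]
where $\alpha$ is affine, $J$ is the set of vectors $\mu$ that occur, and $1\leq p_\mu\leq2^{sd}$ counts the trees with vector $\mu$. The function $\max_{\mu\in J}(\mu^T\omega+\alpha(\mu)^Tx)$ is the tropical value of the output.

By the three propositions, Theorem~\ref{theo:main} applies with $\Lambda=Csd\log(2\kappa)$, $\nu=Cs^2$ and $\Theta\leq(2ns)^{Cnh}$. This gives~\eqref{eq:circuits}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tame}]
Let $\zeta$ be one of the $\zeta_j$; its density is at most $\kappa$. For $r\in\bbC$, put $Y_r=|\zeta-r|/\max\{1,|r|\}$. We claim that
\[
\bbP(Y_r\leq\varepsilon)\leq2\kappa\sqrt\varepsilon .
\]
This is trivial for $\varepsilon\geq1/4$, so let $\varepsilon<1/4$. If $|r|\leq\varepsilon^{-1/2}$, the event forces $|\zeta-\operatorname{Re}r|\leq\sqrt\varepsilon$, and the density bound applies. Otherwise it forces $|\zeta|\geq\varepsilon^{-1/2}/2$, and Markov's inequality applies. The claim gives $\bbE Y_r^{-1/4}\leq1+2\kappa\leq3\kappa$.

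For a complex polynomial $Q$, let $\|Q\|$ be the largest modulus of a coefficient. If $Q=b\prod_i(X-r_i)\neq0$ has degree at most $d$, then $\|Q\|\leq2^d|b|\prod_i\max\{1,|r_i|\}$, and so $|Q(\zeta)|\geq2^{-d}\|Q\|\prod_iY_{r_i}$. By H\"older's inequality,
\[
\bbE|Q(\zeta)|^{-1/(4d)}\leq2^{1/4}\cdot3\kappa\,\|Q\|^{-1/(4d)}\leq4\kappa\,\|Q\|^{-1/(4d)}.
\]
Now let $Q\neq0$ have degree at most $d$ in each of $m$ variables. Apply the last inequality in the variable $\zeta_m$, and bound the resulting norm from below by the coefficient of a power of $\zeta_m$ that contains a largest coefficient of $Q$. By induction on $m$,
\begin{equation}\label{eq:negative}
\bbE|Q(\zeta_1,\ldots,\zeta_m)|^{-1/(4d)}\leq(4\kappa)^m\|Q\|^{-1/(4d)}.
\end{equation}

Let $\fkc=(p_\mu\zeta^\mu)_{\mu\in J}$ and $\|u\|_\infty=1$. Then $\fkc^Tu=Q(\zeta_1,\ldots,\zeta_m)$ with $\|Q\|\geq1$. Moreover $\|\fkc\|_1\leq B\prod_j(1+|\zeta_j|)^d$, so $\bbE\|\fkc\|_1^{1/(4d)}\leq B^{1/(4d)}2^m$. By~\eqref{eq:negative} and the Cauchy--Schwarz inequality,
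\[
\bbE\big(\|\fkc\|_1/|\fkc^Tu|\big)^{1/(8d)}\leq M:=B^{1/(8d)}(8\kappa)^{m/2}.
\]
Since $M\geq2$, Jensen's inequality gives~\eqref{eq:tame} with $\Lambda=8d\log_2M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:scales}]
For fixed $w$, there is $b\in\bbR^m$ such that each number $|(\alpha(\mu)-\alpha(\mu'))^Tw|$ equals $b^Ty$ for some $y\in\{-d,\ldots,d\}^m$. Suppose that these numbers meet $\nu$ intervals $[2^p,2^{p+1})$. Keeping the more frequent parity of $p$, we find $N\geq\nu/2$ such vectors $y_1,\ldots,y_N$ with $b^Ty_1>0$ and $b^Ty_{i+1}>2\,b^Ty_i$. The $2^N$ subset sums of the numbers $b^Ty_i$ are distinct, and hence so are those of the vectors $y_i$. Thus $2^N\leq(2Nd+1)^m$, which forces $N\leq Cm\log(2md)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cells}]
We subdivide $\bbR^n$ into full-dimensional polyhedral cells in rounds. Let $N=ns^3$. In a \emph{round}, we choose at most $N$ affine functions on each current cell, and cut the cell along the hyperplanes where two distinct ones agree. Afterwards, the maximum of any subfamily is affine on each new cell. After $R$ rounds there are at most $(N^2+1)^{nR}$ cells, each given by at most $RN^2$ inequalities.

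\emph{$\Delta$ rounds suffice.} Gates of sum-depth $0$ have affine tropical values. If this holds on each cell for all gates of sum-depth less than $p$, then one round achieves it for the sums of sum-depth $p$, and hence also for the products of sum-depth $p$.

\emph{$2\log_2(2d)$ rounds suffice.} Define the \emph{cost} of a wire $e:g'\to g$ to be $\omega_e$ if $g$ is a sum, and $T_{g''}$ if $g$ is the product of $g'$ and $g''$. When there is a directed path from a gate $w$ to a gate $v$, let $T_{v,w}$ be the maximum total cost of such a path, with $T_{v,v}=0$. Note that $T_v\geq T_{v,w}+T_w$. Write $\deg$ for the formal degree, and consider the statement
\begin{enumerate}
\item[(A$_r$)] on each cell, $T_v$ is affine if $\deg v\leq r$, and $T_{v,w}$ is affine if $\deg v-\deg w\leq r$.
\end{enumerate}
Statement (A$_0$) holds at the start, since a path along which the degree is constant enters only sums. We pass from (A$_r$) to (A$_{2r+1}$) in two rounds.

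First let $r<\deg v\leq2r+1$, and fix $x$. Walk backwards from $v$, following a maximizing wire at each sum and a factor of largest degree at each product. Let $g$ be the last gate of degree greater than $r$ on this walk. Then $T_v(x)=T_{v,g}(x)+T_g(x)$ and $\deg v-\deg g\leq r$. Moreover, $T_g(x)$ equals $a^Tx$, or $\omega_e+T_{g'}(x)$, or $T_{g'}(x)+T_{g''}(x)$, according to the type of $g$, with $g'$ and $g''$ of degree at most $r$. There are at most $s$ such expressions for $T_v$. Each is affine on the cell and at most $T_v$ everywhere. So $T_v$ is their maximum, and one round makes all these $T_v$ affine.

Next let $r<\deg v-\deg w\leq2r+1$. Each path from $w$ to $v$ has exactly one wire $e:g'\to g$ with $\deg g'\leq\deg w+r<\deg g$. Hence $T_{v,w}$ is the maximum, over at most $s$ wires, of
\[
T_{v,g}+\operatorname{cost}(e)+T_{g',w}.
\]
The outer terms are affine by (A$_r$). The middle one is a constant or is $T_{g''}$ with $\deg g''=\deg g-\deg g'\leq2r+1$, which is now affine. A second round gives (A$_{2r+1}$).

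After $p$ pairs of rounds we have (A$_{2^p-1}$), so $p=\lfloor\log_2(2d)\rfloor$ is enough. In all, $R\leq2h$ rounds make $T_1,\ldots,T_n$ affine on each cell.

\emph{From cells to simplices.} Let a cell be given by $F$ inequalities. It is covered by its full-dimensional intersections with the $2^n$ orthants. Each of these is the slice at height one of a pointed cone of dimension $n+1$ with at most $F+n+1$ facets. A pointed cone is the union of the cones spanned by a fixed extreme ray and the facets not containing it. Applying this recursively covers our cone by at most $(F+n+1)^n$ simplicial cones, whose slices are generalized simplices. Therefore
\[
\Theta\leq(N^2+1)^{nR}\,\big(2(RN^2+n+1)\big)^n\leq(2ns)^{Cnh}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tau}]
Both $\fkf(X)$ and $\fkf(-X)$ are computed by circuits of size $(2krtd)^C$, formal degree at most $rd$ and sum-depth at most two, with independent $1/(2\sigma)$-spread weights. By Proposition~\ref{prop:tame}, $\fkf(1)\neq0$ almost surely, so all zeros are isolated. Apply Theorem~\ref{theo:circuits} twice, and add one for the origin.
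\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:integer}]
We use the following bound of Khovanski\u{\i}~\cite[\S3.14]{Kh}: a nonsingular complete intersection in $\bbR^p$, whose equations are polynomials of degree at most $D$ in the coordinates and in $q$ exponentials of linear forms, has at most $2^{O(q^2)}(2pD)^{O(p+q)}$ connected components.

Fix all the weights but one, called $\xi$, and let $\mathcal{J}(\xi,x)$ be the Jacobian determinant of $x\mapsto f(e^x)$. The equations $f(e^x)=0$ and $y\mathcal{J}=1$ define a nonsingular curve in the coordinates $(\xi,x,y)$. Here $q\leq ns$ and $D\leq n2^{s+2}$, so the curve has at most $M=2^{O(n^2s^2)}$ components. The coordinate $\xi$ has no critical point on the curve, so it maps each component bijectively onto an open interval. Thus $\#\mcZ_r$, as a function of $\xi$, is a sum of at most $M$ indicator functions of intervals.

The uniform laws on $\{-H,\ldots,H\}$ and on $[-H-\frac12,H+\frac12]$ differ by at most $1/H$ on any interval. Replacing the first by the second, one weight at a time, changes the expectation by at most $nsM/H\leq1$. The second law is $1$-spread, so Theorem~\ref{theo:circuits} applies.
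\end{proof}

\section{Shadows and Lower Bounds}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{theo:shadow}]
Write $P=\sum_{\mu\in J}p_\mu Y^\mu$ with $p_\mu=\pm1$, and $\fkf=P(\xi_1X^{a_1},\ldots,\xi_mX^{a_m})$.

For the upper bound, let $\xi_j=e^{w_j}\zeta_j$ with $\bbE|\zeta_j|=1$. By Propositions~\ref{prop:tame} and~\ref{prop:scales} with $d=B=\kappa=1$, Theorem~\ref{theo:main} applies with $n=1$, $\Lambda=12m$ and $\nu=Cm\log(2m)$. The function $T_1(x)=\max_\mu\mu^T(w+xa)$ has at most $\sh(P)$ pieces, so $\Theta\leq\sh(P)+1$.

For the lower bound, choose $w$ and $a$ that give $r=\sh(P)$ pieces, and choose points $x_1<\cdots<x_r$ in their interiors. After a small perturbation of $w$, the maximum at $x_i$ is attained at a single $\mu_i\in J$, whose slope $\mu_i^Ta$ is that of the $i$th piece. In particular, the $\mu_i$ are distinct. Let $\xi_j=e^{Lw_j}\zeta_j$ with standard Gaussians $\zeta_j$. Almost surely, for all large $L$ and all $i$, the value $\fkf(e^{Lx_i})$ has the sign of $p_{\mu_i}\zeta^{\mu_i}$. Since $\mu_i$ and $\mu_{i+1}$ are distinct vectors in $\{0,1\}^m$, some $\zeta_j$ occurs to the first power in $\zeta^{\mu_i+\mu_{i+1}}$. So consecutive signs differ with probability $1/2$. Each change of sign gives a zero, and letting $L\to\infty$ shows that $E(P)\geq(r-1)/2$.
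\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lower}]
By a theorem of Carstensen~\cite{Ca} (see also~\cite{MS}), for all large $N$ there is a directed acyclic graph with at most $N$ vertices, with edge lengths affine in a real parameter, in which the length of a shortest path from the source to the sink has $N^{\Omega(\log N)}$ breakpoints. We may assume that every vertex lies on a path from the source to the sink. Let
\[
P=\sum_{\pi}\prod_{e\in\pi}Y_e,
\]
where $\pi$ runs over these paths. Changing the signs of the lengths shows that $\sh(P)\geq N^{\Omega(\log N)}$. By Theorem~\ref{theo:shadow}, for suitable exponents and variances, $P\big((\xi_eX^{a_e})_e\big)$ has $N^{\Omega(\log N)}$ positive zeros in expectation.

This polynomial is computed by the recursion
\[
g_{\mathrm{source}}=X^0,\qquad g_v=\sum_{e:\,u\to v}\xi_e\,(g_u\cdot X^{a_e}),
\]
which is a circuit of size $O(N^2)$ and formal degree at most $N$. Take $N$ of order $\sqrt s$, and take $n$ independent copies of the circuit, one in each variable. The expected numbers of zeros multiply.
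\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BS} F.~Bihan and F.~Sottile. New fewnomial upper bounds from Gale dual polynomial systems. \emph{Mosc. Math. J.} 7 (2007), 387--407.
\bibitem{BB} I.~Briquel and P.~B\"urgisser. The real tau-conjecture is true on average. \emph{Random Structures Algorithms} 57 (2020), 279--303.
\bibitem{Bu} P.~B\"urgisser. Real zeros of mixed random fewnomial systems. \emph{Proc. ISSAC 2023}. arXiv:2301.00273.
\bibitem{BET} P.~B\"urgisser, A.~A.~Erg\"ur and J.~Tonelli-Cueto. On the number of real zeros of random fewnomials. \emph{SIAM J. Appl. Algebra Geom.} 3 (2019), 721--732.
\bibitem{CW} A.~Carbery and J.~Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\bbR^n$. \emph{Math. Res. Lett.} 8 (2001), 233--248.
\bibitem{Ca} P.~J.~Carstensen. \emph{The complexity of some problems in parametric linear and combinatorial programming}. PhD thesis, University of Michigan, 1983.
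\bibitem{CLN} S.~S.~Chern, H.~I.~Levine and L.~Nirenberg. Intrinsic norms on a complex manifold. In \emph{Global Analysis (Papers in Honor of K.~Kodaira)}, Univ. Tokyo Press, 1969, 119--139.
\bibitem{Dis} \emph{A disproof of the $\tau$-conjecture for Newton polygons}. Preprint, arXiv:2612.49731.
\bibitem{ETT} A.~A.~Erg\"ur, M.~L.~Telek and J.~Tonelli-Cueto. On the number of real zeros of random sparse polynomial systems. arXiv:2306.06784.
\bibitem{Gu} D.~Gusfield. \emph{Sensitivity analysis for combinatorial optimization}. PhD thesis, University of California, Berkeley, 1980.
\bibitem{HY} P.~Hrube\v{s} and A.~Yehudayoff. Shadows of Newton polytopes. \emph{Proc. 36th Computational Complexity Conference}, 2021.
\bibitem{Kh} A.~G.~Khovanski\u{\i}. \emph{Fewnomials}. Transl. Math. Monogr. 88, Amer. Math. Soc., 1991.
\bibitem{Ko} P.~Koiran. Shallow circuits with high-powered inputs. \emph{Proc. Innovations in Computer Science}, 2011.
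\bibitem{MS} K.~Mulmuley and P.~Shah. A lower bound for the shortest path problem. \emph{J. Comput. System Sci.} 63 (2001), 253--267.
\bibitem{Ra} T.~Radzik. Fractional combinatorial optimization. In \emph{Handbook of Combinatorial Optimization}, vol.~1, Kluwer, 1998, 429--478.
\bibitem{SZ} B.~Shiffman and S.~Zelditch. Distribution of zeros of random and quantum chaotic sections of positive line bundles. \emph{Comm. Math. Phys.} 200 (1999), 661--683.
\bibitem{ST} D.~A.~Spielman and S.-H.~Teng. Smoothed analysis of algorithms: why the simplex algorithm usually takes polynomial time. \emph{J. ACM} 51 (2004), 385--463.
\bibitem{VSBR} L.~G.~Valiant, S.~Skyum, S.~Berkowitz and C.~Rackoff. Fast parallel computation of polynomials using few processors. \emph{SIAM J. Comput.} 12 (1983), 641--644.
\end{thebibliography}

\end{document}
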